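\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheorem}{Main Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\OKh}{\widetilde{\mathrm{OKh}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
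\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gloo}{\mathfrak{gl}_{1|1}}
\newcommand{\lief}{\mathsf{f}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tfib}{tfib}

\title{Odd Khovanov homology and topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift reduced odd Khovanov homology to a link invariant valued in finite modules over the connective cover of $\TMF$. Extending scalars to $\Z$ recovers odd Khovanov homology. Extending scalars to $\TMF$ gives the topological Jacobi forms whose index is the Goeritz form. The lift glues different quantum gradings together, and fails to split already for the Hopf link. Finally, the operator $\lief$ in the $\gloo$-action of Ebert and Schelstraete lifts as well, as multiplication by a degree one function on the spectral elliptic curve.
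\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Odd Khovanov homology \cite{ORS} categorifies the Jones polynomial using exterior algebras. Ebert and Schelstraete \cite{ES} showed that exterior multiplication and contraction assemble into a local action of $\gloo$. The multiplication operator $\lief$ goes back to Manion \cite{Man}, and Migdail and Wehrli \cite{MW} interpret it as an action of the first homology of the branched double cover $\Sigma(L)$. One would like to know which geometry is responsible for these exterior algebras, and whether it carries more structure than a chain complex.

\medbreak

Stable homotopy refinements give one kind of answer. They were constructed in \cite{LS,HKK} for the even theory, and by Sarkar, Scaduto and Stoffregen \cite{SSS} for the odd theory. These spectra split along the quantum grading. In particular, the reduced spectra of a non-split alternating link are wedges of spheres. Another answer is given by Daemi's plane Floer homology \cite{Dae}, where the exterior algebras come from tori of flat abelian connections.

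\medbreak

An exterior generator also appears in elliptic cohomology. Gepner and Meier \cite{GM} proved that the ring of functions on Lurie's universal spectral elliptic curve $\cE$ is $\TMF\oplus\Sigma\TMF$. Sections of line bundles on $\cE$ are the topological Jacobi forms of Bauer and Meier \cite{BM}; see also \cite{LY}. Using line bundles on powers of $\cE$, Gukov, Krushkal, Meier and Pei \cite{GKMP} associate a $\TMF$-module to any integral symmetric bilinear form, and from there to any closed oriented $3$-manifold. Their invariant only depends on homological data.

\medbreak

In this article, we show that odd Khovanov homology and the elliptic cohomology of the branched double cover are two specializations of a single link invariant. In short:
\begin{enumerate}[(i)]
\item There is a finite module $\cX(L)$ over the connective cover of $\TMF$ whose homology is reduced odd Khovanov homology.
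\item Making $\cX(L)$ periodic gives the module that \cite{GKMP} associates to the Goeritz form.
\item For two-strand torus links, $\cX(L)$ is built from the circle transfer on a projective space. In particular, it does not split along the quantum grading.
\item The operator $\lief$ lifts to $\cX(L)$.
\end{enumerate}

\subsection{Results}

Throughout we write
\[R=\tau_{\geq0}\TMF\qquad\text{and}\qquad k=\pi_0R=\Z[j],\]
and we view $\Z$ as an $R$-algebra via $j\mapsto0$. We denote by $\OKh{}^{h,q}(L)$ reduced odd Khovanov homology, normalized so that the unknot sits in bidegree $(0,0)$.

\begin{bigtheorem}[Theorems \ref{thm:comparison} and \ref{thm:invariance}]\label{main:A}
To each oriented link $L$ with $\ell\geq1$ components is associated a finite $R$-module $\cX(L)$, whose equivalence class is an invariant of $L$, such that
\[\pi_n\big(\Z\otimes_R\cX(L)\big)\;\cong\bigoplus_{\frac{\ell-1-q}{2}-h\,=\,n}\OKh{}^{h,q}(L;\Z).\]
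More precisely, $k\otimes_R\cX(L)$ is equivalent to the reduced odd Khovanov complex with coefficients in $k$, regraded in this way.
\end{bigtheorem}

Let $D$ be a connected diagram of $L$, shaded so that the unbounded region is white. Its \emph{Tait graph} $G=(V,E)$ has a vertex for each black region and an edge for each crossing. Set $\varepsilon_e=+1$ if the $0$-resolution of $e$ joins the black regions, and $\varepsilon_e=-1$ otherwise. Orient the edges arbitrarily. Taking the difference of the coordinates at the two ends of $e$ defines maps $\delta_e\colon\Z^V/\Z\to\Z$ and $\delta_e\colon\cE^V/\cE\to\cE$. The \emph{Goeritz form} is $b=\sum_e\varepsilon_e\delta_e^2$. Let $o$ be the zero section of $\cE$.

\begin{bigtheorem}[Section \ref{sec:jacobi}]\label{main:B}
Up to suspension, $\TMF\otimes_R\cX(L)$ is the module of topological Jacobi forms of index $b$:
\[L^b=\Gamma\Big(\cE^V/\cE,\;\bigotimes_{e\in E}\delta_e^*\,\Sigma^{-2\varepsilon_e}\cO(\varepsilon_eo)\Big).\]
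\end{bigtheorem}

The notation $L^b$ is that of \cite{GKMP}; the formula above follows from the additivity, functoriality and normalization of their line bundles. The form $\pm b$ is the intersection form of a simply connected filling of $\Sigma(L)$ \cite{GL}. Hence the dual of $L^b$ is, up to suspension and a choice of orientation, their invariant of $\Sigma(L)$.

Combining the two theorems, the Jones polynomial counts cells in elliptic cohomology:

\begin{corollary}\label{cor:cells}
Let $L$ be a non-split alternating link with Jones polynomial $\sum_ma_mt^m$. Up to an overall suspension, $\cX(L)$ and $L^b$ have cell structures with exactly $|a_m|$ cells in dimension $-2m$, and no other cells.
\end{corollary}

For forms of rank one, such a cell structure was found by Bauer and Meier \cite[Theorem 1.7]{BM}. Let $P^m$ be the cofibre of the reduced circle transfer $\Sigma\mathbb{CP}^{m-1}\to S^0$. It has cells in dimensions $0,4,6,\ldots,2m$. The missing $2$-cell corresponds to the gap in the Jones polynomial of a two-strand torus link:

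\begin{bigtheorem}[Section \ref{sec:jacobi}]\label{main:C}
For $m\geq1$, the negative torus link $T(2,-m)$ satisfies
\[\cX(T(2,-m))\simeq\Sigma^{\lfloor m/2\rfloor}R\otimes P^m.\]
In particular, the negative Hopf link gives the suspension of the cone of the non-zero class $\nu\in\pi_3R$.
\end{bigtheorem}

Next, we return to the $\gloo$-action. Recall from \cite{ES} that $\lief$ depends on a choice of markings, and that it acts on the reduced theory when their weights add up to zero.

\begin{proposition}\label{prop:f}
For any choice of markings on $D$ with integer weights adding up to zero, there is a map $\Sigma\cX(D)\to\cX(D)$ which induces $\lief$ on homology, up to a sign in each bidegree.
\end{proposition}

Here is the idea of the construction. Resolving each $\cO(\pm o)$ in terms of $\cO$ and $o_*\cO$ expresses $L^b$ as a cube of $\TMF$-modules, whose vertices look like exterior algebras. There is no ring map $\TMF\to\Z$, so the main task is to descend this cube to $R$. Truncating does not work, since maps between large exterior algebras have matrix coefficients of very negative degree. Instead, we use locality: each face of the cube is defined over its own ring. Over that ring, negative degrees are excluded by the submodularity of the rank function of a graph (Lemma~\ref{lem:estimate}), and the cube descends uniquely. The same estimate rules out higher differentials over $k$.

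\medbreak

We point out two limitations. The ring $R$ is an algebra over $\mathrm{tmf}$, but it is larger, as its modular forms may have poles at the cusp. Moreover, we do not know a pair of links distinguished by $\cX$ but not by bigraded odd Khovanov homology.

\begin{question}
Is $\cX(L)$ induced from a link invariant valued in finite $\mathrm{tmf}$-modules? This would give an action of the subalgebra $A(2)$ of the Steenrod algebra on mod $2$ Khovanov homology.
\end{question}

\subsection{Organization}

Section~\ref{sec:rings} attaches rings to the faces of the cube of resolutions, and Section~\ref{sec:cubes} uses them to define $\cX(D)$. Section~\ref{sec:comparison} computes its homology and Section~\ref{sec:invariance} proves invariance. Section~\ref{sec:jacobi} deals with Jacobi forms and torus links.

\section{Rings attached to graphs}\label{sec:rings}

We work with $\infty$-categories, and all tensor products are derived. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. Set $T=K(\Z,1)$ and $K=K(\Z,3)$.

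\subsection{Review of the oriented elliptic curve}

Let $\cM$ be the moduli stack of oriented elliptic curves and $\cE\to\cM$ the universal curve \cite{Lur}. We work in presheaves of spaces on non-connective affine spectral schemes over $\cM$. Thus $\cM$ is the final object, and spaces are viewed as constant presheaves. We write $\Gamma(Z)$ for the $E_\infty$-ring of functions on $Z$, so that $\Gamma(\cM)=\TMF$. We use the following facts.
\begin{enumerate}[(E1)]
\item Global sections define a symmetric monoidal equivalence $\mathrm{QCoh}(\cM)\simeq\Mod_{\TMF}$ \cite{MM}. In particular, $\Gamma$ sends products of copies of $\cE$, $\Omega\cE$ and $T$ to tensor products.
\item We have $\pi_0\TMF=\Z[j]$ and $\pi_{-1}\TMF=0$; see \cite{DFHH,MS}.
\item The curve $\cE$ is an abelian group object. Its orientation is a homomorphism $K(\Z,2)\to\cE$ whose looping $T\to\Omega\cE$ induces an equivalence $o^*o_*\cO\simeq\cO^T$ \cite{Lur,GM}.
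\end{enumerate}
Delooping the orientation gives a homomorphism $K\to B\cE$.

The fibre $\cO(-o)$ of $\cO\to o_*\cO$ is invertible. By (E3), we have $o^*\cO(-o)\simeq\Sigma^{-2}\cO$, and the map $o^*\cO(-o)\to\cO$ is null. Twisting by $\cO(o)$ gives a cofibre sequence
\begin{equation}\label{eq:transfer}
\Sigma o_*\cO\xrightarrow{\;t\;}\cO\longrightarrow\cO(o),
\end{equation}
in which $o^*t$ is a split surjection. By Riemann--Roch, the sections of $\cO(o)$ are free on the constant function $1$. This recovers the theorem of Gepner and Meier \cite{GM}:
\begin{equation}\label{eq:GM}
(1,t)\colon\TMF\oplus\Sigma\TMF\xrightarrow{\;\simeq\;}\Gamma(\cE).
\end{equation}

\subsection{A connective form of the curve}

\begin{lemma}\label{lem:P}
The augmented ring $\cP_{\TMF}=\Gamma(B\cE)$ has homotopy groups $\pi_*\TMF[[u]]$, with $u$ of degree zero. Moreover, the natural map $\TMF\otimes_{\cP_{\TMF}}\TMF\to\Gamma(\cE)$ is an equivalence.
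\end{lemma}

\begin{proof}
By \eqref{eq:GM}, the augmentation ideal of $\Gamma(\cE)$ is free on a class $x$ of degree one. We have $\cP_{\TMF}=\mathrm{Tot}\,\Gamma(\cE)^{\otimes\bullet}$. In the associated spectral sequence, the $n$th line of the normalized $E_1$-page is free over $\pi_*\TMF$ on the class $x^{\otimes n}$, of total degree zero. As $\pi_{-1}\TMF=0$, these classes are permanent cycles, and the spectral sequence degenerates. If $u$ is detected by $x$, then $u^n$ is detected by $\pm x^{\otimes n}$. This gives the first claim.

It follows that $\TMF$ is the cofibre of $u$, so that $\TMF\otimes_{\cP_{\TMF}}\TMF$ is free on $1$ and on the suspension of $u$. By the choice of $u$, the latter maps to $\pm x$ modulo constants.
\end{proof}

For $A\in\{\TMF,R,k\}$, we define an $E_\infty$-$A$-algebra $\cP_A$ together with a family of augmentations
\[\kappa\colon K\to\Map_{\mathrm{CAlg}_A}(\cP_A,A).\]
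For $A=\TMF$, the family is induced by $K\to B\cE$. For $A=R$, we apply $\tau_{\geq0}$. For $A=k$, we further apply $\pi_0$; then $\cP_k=k[[u]]$, and $\kappa$ is constant since its target is discrete.

In each case, $A$ is the cofibre of $u$ on $\cP_A$. Hence
\[\bV_A:=A\otimes_{\cP_A}A\simeq A\oplus\Sigma A\qquad\text{and}\qquad\bV_A\simeq A\otimes_R\bV_R.\]

\subsection{Face rings}

Let $G=(V,E)$ be a finite graph with oriented edges. We identify a subset $S\subset E$ with the subgraph $(V,S)$, viewed as a space, and write $b_0(S)$ and $b_1(S)$ for its Betti numbers. The fibre
\[F_S=\fib\big(K^{\pi_0S}\to K^S\big)\simeq K(H^1(S),1)\]
is a torus of dimension $b_1(S)$. Through $\kappa$, each $y\in F_S$ defines an augmentation of $\cP_A^{\otimes\pi_0S}$, whose target we denote by $A_y$.

Let $\cQ$ be the set of pairs $S\subset S'$ of subsets of $E$, ordered by inclusion in both entries.

\begin{definition}
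For $(S,S')\in\cQ$, we set
\[B_A(S,S')=\lim_{y\in F_S}\;\cP_A^{\otimes\pi_0S'}\otimes_{\cP_A^{\otimes\pi_0S}}A_y
\qquad\text{and}\qquad
Z(S,S')=\fib\big((B\cE)^{\pi_0S'}\to(B\cE)^S\big).\]
\end{definition}

The $E_\infty$-ring $B_A$ is covariant on $\cQ$, and $Z$ is contravariant. In fact, both are functorial for all maps of pairs of graphs. They only depend on the homotopy type of the pair, and are unchanged by adding an isolated vertex.

Informally, $Z(S,S')$ consists of the points of $\cE^V$ on which $\delta_e$ vanishes for all $e\in S$, modulo translation on each component of $S'$. For instance, $Z(\emptyset,E)=\cE^V/\cE$ if $G$ is connected. The fibre of $(B\cE)^{S'}\to(B\cE)^S$ is $\cE^{S'\setminus S}$. This gives a natural map, and pullback squares for $S\subset U\subset S'$:
\begin{equation}\label{eq:delta}
\delta\colon Z(S,S')\to\cE^{S'\setminus S},\qquad Z(U,S')\simeq Z(S,S')\times_{\cE^{U\setminus S}}o.
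\end{equation}

\begin{lemma}\label{lem:rings}
Let $r=b_0(S)-b_0(S')$.
\begin{enumerate}[(i)]
\item We have $B_A(S,S')\simeq\bV_A^{\otimes r}\otimes_AA^{F_S}$. In particular, it is a finite $A$-module with cells in dimensions between $-b_1(S)$ and $r$, and the natural map $A\otimes_RB_R\to B_A$ is an equivalence.
\item For $S\subset S_1\subset S_1'\subset S'$, we have
$B_A(S,S')\otimes_{B_A(S,S_1')}B_A(S_1,S_1')\simeq B_A(S_1,S')$.
\item Let $\Phi\subset S$ be a maximal forest and $I\subset S'\setminus S$. Then
\[B_A(S,S')\otimes_{B_A(\Phi,S')}B_A(\Phi\cup I,S')\simeq B_A(S\cup I,S').\]
\item There is a natural equivalence $B_{\TMF}(S,S')\simeq\Gamma(Z(S,S'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choosing a vertex in each component of $S$ gives a retraction of $K^{\pi_0S}\to K^S$, and hence a null-homotopy of $F_S\to K^{\pi_0S}$. The limit is therefore that of a constant diagram. A component of $S'$ containing $m$ components of $S$ contributes the factor $\cP_A\otimes_{\cP_A^{\otimes m}}A\simeq\bV_A^{\otimes(m-1)}$.

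(ii) The limits are finite, so replacing $S_1'$ by $S'$ amounts to extending scalars along $\cP_A^{\otimes\pi_0S_1'}\to\cP_A^{\otimes\pi_0S'}$.

(iii) The space $F_\Phi$ is contractible, and $F_{S\cup I}\to F_S\times F_{\Phi\cup I}$ is an equivalence by Mayer--Vietoris. Moreover, replacing $\Phi$ by $S$ does not change the sets of components. Hence, both with and without $I$, it has the effect of tensoring with $A^{F_S}$.

(iv) Let $Y=(B\cE)^{\pi_0S'}\times_{(B\cE)^{\pi_0S}}F_S$. There are natural maps
\[B_{\TMF}(S,S')\to\Gamma(Y)\leftarrow\Gamma(Z(S,S')).\]
With the choices made in (i), the map $Y\to Z(S,S')$ becomes $\cE^r\times T^{b_1(S)}\to\cE^r\times(\Omega\cE)^{b_1(S)}$. Given (E1), the first map is an equivalence by Lemma~\ref{lem:P}, and the second by (E3).
\end{proof}

\section{Local cubes}\label{sec:cubes}

From now on, the graph is signed: $E=E_+\sqcup E_-$. For $U\subset E$ we write $U_\pm=U\cap E_\pm$. The \emph{cube of resolutions} is the set of subsets of $E$, where
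\[U\preceq U'\quad\Longleftrightarrow\quad U_-\subset U'_-\;\text{ and }\;U_+\supset U'_+.\]
A pair $f=(S,S')$ determines a \emph{face} $[f]=\{U\mid S\subset U\subset S'\}$, ordered by $\preceq$. We denote by $\cF$ the set of faces, ordered by inclusion.

\subsection{Definition of local cubes}

Let $B$ be a diagram of $E_1$-rings on $\cQ$ satisfying Lemma~\ref{lem:rings}(ii). Given an inclusion of faces $(S_1,S_1')\subset(S,S')$, we can restrict a $B(S_1,S_1')$-module to $B(S,S_1')$ and then extend scalars to $B(S,S')$. These operations define a functor
\[\cC_B\colon\cF\to\mathrm{Cat}_\infty,\qquad f\mapsto\Mod_{B(f)}.\]

The coherence is provided by Barwick's unfurling construction, as follows. Call a morphism of $\cQ$ \emph{backward} if it fixes $S'$, and \emph{forward} if it fixes $S$. The category $\Span(\cQ)$ of spans with one backward and one forward leg is $\cF$. Let $\cN\to\cQ$ be the cartesian fibration of left $B$-modules. A morphism of $\cN$ is backward if it is a cartesian lift of a backward morphism, and forward if it lies over a forward morphism. Restriction along a forward morphism has a left adjoint, and Lemma~\ref{lem:rings}(ii) is the Beck--Chevalley condition. Under these hypotheses, $\Span(\cN)\to\Span(\cQ)$ is a cocartesian fibration, in which the spans with cocartesian forward leg are cocartesian; see \cite[Theorem 12.2]{Bar} and \cite[Theorem 3.8]{CLR}. We let $\cC_B$ be its straightening.

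\begin{definition}
A \emph{local cube} in a functor $\cC\colon\cF\to\mathrm{Cat}_\infty$ is a natural transformation from $f\mapsto[f]$ to $\cC$. Its \emph{vertices} are the objects $c_U\in\cC(U,U)$ that it assigns to the faces of dimension zero. For $U\in[f]$, we write $c_U^f$ for the image of $c_U$ in $\cC(f)$.
\end{definition}

We abbreviate $\cC_A=\cC_{B_A}$. The \emph{standard vertices} in $\cC_A$ are $c_U=\Sigma^{|U_+|}B_A(U,U)$. By Lemma~\ref{lem:rings}(ii), they satisfy
\[c_U^f=\Sigma^{|U_+|}B_A(U,S')\qquad\text{for }f=(S,S').\]

\subsection{The periodic local cube}

Let $\cT$ be the poset of triples $S\subset U\subset S'$, ordered by $\subset$, $\preceq$ and $\subset$ in the three entries. It is a product of posets $\cT_e$, one for each edge, with elements $000$, $001$, $011$ and $111$. Consider pairs consisting of a presheaf $Z$ and a quasi-coherent sheaf $N$ on it. A morphism $(Z,N)\to(Z',N')$ is a map $\varphi\colon Z'\to Z$ together with a map $N\to\varphi_*N'$. We define a diagram of such pairs on $\cT_e$:
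\begin{align*}
e\in E_-:&\qquad(\cM,\cO)\to(\cE,\cO)\longrightarrow(\cE,o_*\cO)\to(\cM,\cO),\\
e\in E_+:&\qquad(\cM,\cO)\to(\cE,\cO)\xleftarrow{\;t\;}(\cE,\Sigma o_*\cO)\to(\cM,\Sigma\cO).
\end{align*}
In both cases $\cT_e$ is the free category on the displayed arrows, so there is nothing to check.

Take the external tensor product over all edges, pull back along $\delta$, and take global sections. By \eqref{eq:delta} and Lemma~\ref{lem:rings}(iv), the result is a functor $\cT\to\cN$ over $\cQ$, for the diagram $B_{\TMF}$, given by
\[(S,U,S')\mapsto\Sigma^{|U_+|}B_{\TMF}(U,S').\]
Morphisms which only change $S$ are sent to cartesian morphisms. Those which only change $S'$ are sent to cocartesian morphisms, by Lemma~\ref{lem:rings}(ii).

Call a morphism of $\cT$ backward if it only changes $S$, and forward if it fixes $S$. Then $\Span(\cT)\to\cF$ is the cocartesian fibration associated to $f\mapsto[f]$, and $\Span(\cT)\to\Span(\cN)$ preserves cocartesian morphisms. We obtain a local cube in $\cC_{\TMF}$ with standard vertices, which we call the \emph{periodic local cube}.

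\subsection{Lifting local cubes}

For a face $f$, we write $a$ for its initial vertex and $z$ for its final vertex.

\begin{lemma}[lifting lemma]\label{lem:lifting}
Let $\phi\colon\cC\to\cD$ be a natural transformation of functors $\cF\to\mathrm{Cat}_\infty$, and fix objects $c_U\in\cC(U,U)$. Assume that for each face $f$ of positive dimension, the map
\[\Map(c_a^f,c_z^f)\to\Map(\phi c_a^f,\phi c_z^f)\]
is an equivalence. Then $\phi$ induces an equivalence from the space of local cubes in $\cC$ with vertices $c_U$ to the space of local cubes in $\cD$ with vertices $\phi c_U$.
\end{lemma}

\begin{proof}
Filter the diagram of simplicial sets $f\mapsto[f]$ by cubical skeleta. Each stage is obtained from the previous one by attaching, for every face $f$ of the given dimension, the free diagram on $\partial[f]\subset[f]$ generated at $f$. It therefore suffices to compare the spaces of extensions of a given functor $\partial[f]\to\cC(f)$ to $[f]$, before and after applying $\phi$.

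Now $[f]$ is obtained from $\partial[f]$ by attaching simplices $\Delta^n$ along their boundaries, each with first vertex $a$ and last vertex $z$. A filler for such a boundary is the same as an extension of a map $S^{n-2}\to\Map(c_a^f,c_z^f)$ over the disk. By hypothesis, $\phi$ induces an equivalence on these spaces of fillers.
\end{proof}

The next lemma is the reason for working locally.

\begin{lemma}[connectivity estimate]\label{lem:estimate}
Let $A\in\{R,k\}$, let $c_U$ be the standard vertices, and let $Q$ be an $A$-module with homotopy in degrees $\leq m$. For each face $f$, the spectrum
\[\map_{B_A(f)}\big(c_a^f,\;c_z^f\otimes_AQ\big)\]
has homotopy in degrees $\leq m$. If $m=0$, then its elements of degree zero are determined by their effect on homotopy groups.
\end{lemma}

\begin{proof}
Write $f=(S,S')$ and $I=S'\setminus S$, so that $a=S\cup I_+$ and $z=S\cup I_-$. We omit the common suspension $\Sigma^{|S_+|}$. Let $\Phi\subset S$ be a maximal forest. By Lemma~\ref{lem:rings}(iii), the spectrum in question is
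\[\map_{B_A(\Phi,S')}\big(\Sigma^{|I_+|}B_A(\Phi\cup I_+,S'),\;B_A(z,S')\otimes_AQ\big).\]
We apply Lemma~\ref{lem:rings}(i) three times. The ring $B_A(\Phi,S')$ is connective. The source has homotopy in degrees at least
\[|I_+|-b_1(\Phi\cup I_+)=b_0(S)-b_0(a).\]
The target has homotopy in degrees at most $b_0(z)-b_0(S')+m$.

Adding the edges $I_+$ to $z$ cannot merge more components than adding them to the smaller graph $S$. In other words,
\[b_0(z)-b_0(S')\leq b_0(S)-b_0(a).\]
Both claims now follow from the standard $t$-structure on modules over a connective ring.
\end{proof}

\begin{theorem}\label{thm:lift}
The periodic local cube lifts along $\TMF\otimes_R-$ to a local cube in $\cC_R$ with standard vertices. The space of such lifts is contractible, and the same holds after restricting to the subfaces of a given face.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:estimate} to $Q=\TMF/R$, with $m=-1$. It shows that the cofibre of
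\[\map(c_a^f,c_z^f)\to\map(c_a^f,c_z^f\otimes_R\TMF)\]
has homotopy in negative degrees. The map is thus an equivalence on underlying spaces, and Lemma~\ref{lem:lifting} applies.
\end{proof}

\subsection{Definition of the link invariant}

We denote by $C_G$ the value of the lifted local cube on the largest face $(\emptyset,E)$. It is a cube of $B_R(\emptyset,E)$-modules, finite over $R$, with $C_G(U)=\Sigma^{|U_+|}B_R(U,E)$.

\begin{definition}\label{defn:X}
Let $D$ be a connected diagram of an oriented link with $\ell$ components, with $n_+$ positive and $n_-$ negative crossings. Let $G$ be its Tait graph, with $E_\pm=\{e\mid\varepsilon_e=\pm1\}$. We define $\cX(D)$ as a shifted total fibre:
\[\cX(D)=\Sigma^{-s}\tfib(C_G),\qquad s=\tfrac12\big(n_+-4n_-+|E_+|+|V|-\ell\big).\]
\end{definition}

It follows from \eqref{eq:degree} below that $s$ is an integer.

\section{Comparison with odd Khovanov homology}\label{sec:comparison}

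In this section, $G$ is the Tait graph of a connected diagram $D$. We show:

\begin{theorem}\label{thm:comparison}
The $k$-module $k\otimes_R\cX(D)$ is equivalent to the reduced odd Khovanov complex of $D$ with coefficients in $k$, where bidegree $(h,q)$ is placed in degree $\frac{\ell-1-q}2-h$.
\end{theorem}

We write $H(-)=\pi_*(k\otimes_R-)$. Exterior algebras are taken with coefficients in $k$.

\subsection{Formality}

Since $\kappa$ is constant over $k$, and since $\bV_k$ is unchanged if $k[[u]]$ is replaced by $k[u]$, we have a natural equivalence
\begin{equation}\label{eq:Bk}
B_k(S,S')\simeq\Big(k[u]^{\otimes\pi_0S'}\otimes_{k[u]^{\otimes\pi_0S}}k\Big)\otimes_kk^{F_S}.
\end{equation}
Its homotopy is naturally the exterior algebra on $\ker(H_0(S)\to H_0(S'))$ in degree $1$ and $H_1(S)$ in degree $-1$. Call a $k$-module with an additional weight grading \emph{pure} if its weight $w$ part has homotopy only in degree $w$.

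\begin{lemma}
As a diagram of $E_1$-$k$-algebras, $B_k$ lifts to a diagram of pure graded algebras.
\end{lemma}

\begin{proof}
For the first factor in \eqref{eq:Bk}, give $u$ weight one.

The second factor is naturally the derived endomorphism algebra of $k$ over the group ring $k[H^1(S)]$. By Alexander duality, $H^1(S)\cong\widetilde H_0(S^2\setminus S)$. It has a basis indexed by the bounded regions of the plane graph $S$, and deleting edges sends each basis element to a basis element or to zero. Let $y_i$ be the corresponding generators of the group ring. The elements $y_i-1$ then generate a polynomial subring, which is graded naturally in $S$. The group ring is a localization of this subring, so that $k$ has the same endomorphism algebra over both. The resulting grading places the generators of degree $-1$ in weight $-1$.
\end{proof}

\begin{proposition}\label{prop:formal}
The cube $k\otimes_RC_G$ is equivalent to the cube of graded modules $H(C_G)$, compatibly with the action of each element of $\pi_1B_k(\emptyset,E)$.
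\end{proposition}

\begin{proof}
Let $\cC_k^{\mathrm{gr}}$ be the functor defined by graded modules, and grade the standard vertices so that they are pure. We apply Lemma~\ref{lem:lifting} to the forgetful transformation $\cC^{\mathrm{gr}}_k\to\cC_k$.

As $c_z^f$ has finitely many weights, $\Map(c_a^f,c_z^f)$ is the product over $w\in\Z$ of the spaces of maps of weight $w$. By Lemma~\ref{lem:estimate} with $Q=k$, this space is discrete, and its points are detected on homotopy groups. By purity, a map of weight $w\neq0$ is zero on homotopy groups. Hence only the factor $w=0$ contributes, as required.

It follows that $k\otimes_RC_G$ lifts to a cube of pure graded $B_k(\emptyset,E)$-modules. In each weight, it takes values in a shift of the ordinary category of $k$-modules. Such cubes, and maps between them, are determined by their homotopy groups.
\end{proof}

\subsection{Edge maps}

Let $\theta_e$ be a symbol of degree one for the suspension associated to $e\in E_+$. We have
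\[H(C_G(U))=\Big(\prod_{e\in U_+}\theta_e\Big)\cdot\Lambda\widetilde H_0(U)\otimes\Lambda H_1(U),\]
with the Koszul sign rule. An edge $e$ has a boundary $\partial e\in\widetilde H_0(U)$ and a dual cocycle $e^*\in H^1(U)$. We write $\iota_e$ for contraction with $e^*$.

\begin{lemma}\label{lem:edges}
There are signs $\lambda_1$ and $\lambda_2$, independent of all data, such that the edge of the cube between $S$ and $S\cup e$ induces the following map on $H$:
\begin{enumerate}[(i)]
\item if $e\in E_-$, the map induced by the inclusion $S\subset S\cup e$;
\item if $e\in E_+$ joins two components of $S$, the map $\theta_ey\mapsto\lambda_1\,\partial e\wedge y$;
\item if $e\in E_+$ has both ends in one component of $S$, the map $\theta_ey\mapsto\lambda_2\,\iota_ey$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is obtained by extension of scalars from the face $(S,S\cup e)$, so it suffices to work there. In case (i), the ring map lifts the periodic edge map, and the lift is unique.

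In the other cases, we have a $B_R(S,S\cup e)$-linear map
\[t_{S,e}\colon\Sigma B_R(S\cup e,S\cup e)\to B_R(S,S\cup e).\]
In case (ii), the homology of the source is generated by $\theta_e$, which for degree reasons maps to $\lambda\,\partial e$ with $\lambda\in k$. In case (iii), it is generated by $\theta_e$ and $\theta_e\gamma$, where $\gamma$ is a cycle with $e^*(\gamma)=1$. For degree reasons, these map to $0$ and to some $\lambda\in k$. This gives the formulas up to the scalar $\lambda$.

Collapse each component of $S$ to a point. On rings, this extends scalars along the augmentation $R^{F_S}\to R$. It carries $t_{S,e}$ to the corresponding map for a single oriented segment or loop: this holds over $\TMF$ by construction, and over $R$ by uniqueness. Hence $\lambda$ only depends on the case.

For the segment, the composite $\Sigma R\to\bV_R\to\bV_R/R\simeq\Sigma R$ is an element of $\pi_0R=\pi_0\TMF$, and it is a unit by \eqref{eq:GM}. For the loop, the map $\Sigma R^T\to R$ agrees on $\pi_0$ with its periodic version, by (E2), and the latter is the split surjection $o^*t$. In both cases $\lambda\in k^\times=\{\pm1\}$.
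\end{proof}

Set $W_U=\widetilde H_0(U)\oplus H^1(U)$. Let the first summand act on $H(C_G(U))$ by multiplication, and the second by contraction. Then $H(C_G(U))$ is free of rank one over $\Lambda W_U$. A generator $g_U$, well-defined up to sign, is the product of the $\theta_e$ with an integral top class of $\Lambda H_1(U)$.

Each $W_U$ is a quotient of $\widetilde H_0(V)\oplus H^1(G)$, and the maps of Lemma~\ref{lem:edges} commute with the action of this lattice. Define the \emph{vector} of $e$ at $U$ to be
\[v_e=\partial e\;\text{ if }e\notin U,\qquad v_e=e^*\;\text{ if }e\in U.\]
Then each edge $U\to U'$ of the cube, in the direction $e$, is of one of two kinds:
\begin{equation}\label{eq:mergesplit}
\begin{aligned}
&\text{a \emph{merge}:}&W_{U'}&=W_U/v_e,&w\,g_U&\mapsto\pm w\,g_{U'};\\
&\text{a \emph{split}:}&W_U&=W_{U'}/v_e,&w\,g_U&\mapsto\pm(w\wedge v_e)\,g_{U'}.
\end{aligned}
\end{equation}
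The sign does not depend on $w$.

\subsection{Signs and gradings}

Recall from \cite[Section 4]{ORS} that the reduced complex assigns to a resolution the exterior algebra on the lattice spanned by differences of circles. A merge induces the quotient map. A split multiplies by the difference of the two new circles, ordered by an arrow chosen at the crossing. On most square faces, the two composites are non-zero and agree up to sign. On the remaining \emph{ladybug} faces, both vanish. A ladybug face is of type X or Y according to its two arrows, and reversing one arrow changes the type. An edge assignment is a choice of signs making all faces anticommute, whose product is $+1$ around the ladybug faces of one type and $-1$ around those of the other type. The two possibilities give isomorphic homology \cite{ORS,Put}.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The circles of the resolution $U$ bound a regular neighbourhood of $U$. Each circle borders one black and one white component of the complement in $S^2$, and the resulting adjacency graph is a tree. Sending a circle to this pair of components therefore identifies the lattice of differences of circles with
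\[\widetilde H_0(U)\oplus\widetilde H_0(S^2\setminus U)\cong W_U.\]
(Compare with the description of the reduced complex in \cite{Blo}.) Here $e^*$ corresponds to the white region on the left of $e$ minus the one on its right. Under this identification, the difference of the two strands at the crossing $e$ is $\pm v_e$, and we choose the arrows so that the sign is $+$ in the $1$-resolution. After reversing the order of wedge products, \eqref{eq:mergesplit} shows that $H(C_G)$ is the cube of \cite{ORS} with some signs on its edges.

The cube $H(C_G)$ commutes, so its faces anticommute once the usual signs of the total complex are inserted. It remains to compute the product of the signs in \eqref{eq:mergesplit} around a ladybug face. This product does not depend on the choice of the generators $g_U$.

The two arcs of a ladybug lie on opposite sides of one circle. Hence the face is $(S,S\cup e\cup e')$, where $e\in E_+$ and $e'\in E_-$ join the same two components of $S$. Write $\partial e'=\sigma\,\partial e$ in $\widetilde H_0(S)$. Ignoring the other circles, this configuration is determined by $\sigma$ up to orientation-preserving homeomorphism of $S^2$. Changing $\sigma$ reverses one arrow, so $\sigma$ records whether the type is X or Y. Let $\gamma$ be a cycle equal to $e'-\sigma e$ modulo $S$, and choose
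\[g_{S\cup e}=\theta_eg_S,\qquad g_{S\cup e'}=g_S,\qquad g_{S\cup e\cup e'}=\gamma\,\theta_eg_S.\]
By Lemma~\ref{lem:edges}, the path through $S$ carries the signs $\lambda_1$ and $1$. The path through $S\cup e\cup e'$ carries the signs $1$ and $\lambda_2\sigma$. The product is $\lambda_1\lambda_2\sigma$, so we do have an edge assignment, of the same type for all diagrams. By Proposition~\ref{prop:formal}, $k\otimes_R\tfib(C_G)$ is the reduced odd Khovanov complex.

Finally, we compare gradings. The vertex $U$ has height $r=|E_+|-|U_+|+|U_-|$. For $w\in\Lambda^mW_U$, the class $w\,g_U$ has degree $|U_+|-b_1(U)+m-r$ in the total fibre, and Khovanov bidegree
\[h=r-n_-,\qquad q=b_0(U)+b_1(U)-1-2m+r+n_+-2n_-.\]
Using $b_0(U)-b_1(U)=|V|-|U|$, we find
\begin{equation}\label{eq:degree}
|U_+|-b_1(U)+m-r=\tfrac{\ell-1-q}{2}-h+s.
\end{equation}
As $q\equiv\ell-1\bmod2$, the number $s$ is an integer, and the theorem follows.
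\end{proof}

\subsection{Lifting the operator $\lief$}

\begin{proof}[Proof of Proposition \ref{prop:f}]
By construction, $\cX(D)$ is a module over $B_R(\emptyset,E)\simeq\bV_R^{\otimes(|V|-1)}$. This ring is a sum of suspensions of $R$, so each class $\partial e$ lifts to $\pi_1B_R(\emptyset,E)$. By Proposition~\ref{prop:formal}, the lift acts on the odd Khovanov complex by exterior multiplication with $\partial e$. In every resolution, $\partial e$ is the difference of two fixed arcs of $D$: those at the crossing $e$ which border the white region on its left. Up to the stated signs, this is the operator $\lief$ for markings $+1$ and $-1$ on these arcs.

On homology, markings slide through each crossing along one of its two strands \cite{ES}. Hence we obtain the difference of any two arcs meeting at a crossing. As $D$ is connected, these generate all markings of total weight zero.
\end{proof}

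\section{Topological invariance}\label{sec:invariance}

\begin{theorem}\label{thm:invariance}
Up to equivalence, the $R$-module $\cX(D)$ only depends on the oriented link presented by $D$.
\end{theorem}

We cancel parts of the cube as in \cite{BN}. For the third Reidemeister move, we simplify a tangle with six crossings, in the spirit of \cite{Bal}. Write $G\approx G'$ if $\tfib(C_G)$ and $\tfib(C_{G'})$ are equivalent up to suspension. All graphs $G$ in this section are connected.

\subsection{Faces and delooping}

\begin{lemma}\label{lem:faces}
Let $f$ be a face of the cube of $G$.
\begin{enumerate}[(i)]
\item If $f=(S,S')$ with $S$ a forest and $S'$ connected, then $C_G|_f$ is a suspension of $C_{S'/S}$, where $S'/S$ is obtained by contracting the edges of $S$.
\item Let $|V|\geq2$ and $w\in V$, and let $f$ be the face where all edges at $w$ are absent. Then $C_G|_f\simeq Y\otimes_R\bV_R$ for a cube $Y$, which is $C_{G-w}$ if $G-w$ is connected.
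\item Let $\gamma$ be a closed walk traversing an edge $e$ exactly once, and let $f$ be the face where all edges of $\gamma$ are present. Then $C_G|_f\simeq Y'\otimes_RR^T$, where $Y'$ is a suspension of the corresponding face of $C_{G\setminus e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cube $C_G|_f$ is obtained from the cube assigned to $f=(S,S')$ by extending scalars to $B_R(S,E)$. By Theorem~\ref{thm:lift}, the cube assigned to $f$ is determined by the restrictions of $B_R$ and of the periodic local cube to the subfaces of $f$.

(i) Contracting $S$ is a homotopy equivalence on each graph between $S$ and $S'$, so these data agree with those of $S'/S$. Moreover, $B_R(S,S')=B_R(S,E)$.

(ii) The data agree with those of $G-w$, as $w$ is isolated. The extension of scalars factors through $B'=\cP_R\otimes_{\cP_R^{\otimes(V\setminus w)}}R$, and $B_R(\emptyset,E)\simeq B'\otimes_R\bV_R$. We let $Y$ be the cube over $B'$.

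(iii) For $U\in[f]$, the map $(U\setminus e)\vee S^1\to U$ sending $S^1$ to $\gamma$ is a homotopy equivalence, natural in $U$. As $K\to B\cE$ is a homomorphism, it induces compatible decompositions
\[F_U\simeq F_{U\setminus e}\times T\qquad\text{and}\qquad Z(U,U')\simeq Z(U\setminus e,U'\setminus e)\times\Omega\cE.\]
Hence the data are obtained from those of $G\setminus e$ by tensoring with $R^T$, and suspending if $e\in E_+$.
\end{proof}

We call (ii) a \emph{black circle} and (iii) a \emph{white circle}. In both cases we have a map of cubes $\iota\colon Y\to C_G|_f$. For a black circle, it is induced by the unit of $\bV_R$. For a white circle, $Y=\Sigma^{-1}Y'$ and it is induced by the fibre of the augmentation $R^T\to R$. An edge is \emph{adjacent} to the circle if it is a non-loop edge at $w$, respectively if $\gamma$ traverses it exactly once. The cube maps in the direction of an adjacent edge form either a map $\alpha$ into $C_G|_f$, or a map $\beta$ out of it.

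\begin{lemma}\label{lem:deloop}
In the first case, $(\alpha,\iota)$ is an equivalence onto $C_G|_f$. In the second case, $\beta\iota$ is an equivalence.
\end{lemma}

\begin{proof}
A map of bounded below $R$-modules is an equivalence if it induces an isomorphism on $H$, so we check this at each vertex $U\in[f]$. Let $\varphi\colon W_U\to\Z$ be the coefficient of $w$, respectively the evaluation on $\gamma$. Then $H(\iota)$ is the inclusion of $\Lambda(\ker\varphi)\,g_U$. An adjacent edge $e'$ has $\varphi(v_{e'})=\pm1$, so that $W_U=\ker\varphi\oplus\Z v_{e'}$. In particular $v_{e'}\neq0$, so $\alpha$ is a split and $\beta$ is a merge. We conclude by \eqref{eq:mergesplit}.
\end{proof}

\begin{lemma}\label{lem:square}
Consider a commutative square in a stable $\infty$-category, with initial vertex $X_0$, middle vertices $X_1$ and $X_2$, and final vertex $X_3$. Denote two of its maps by $\alpha\colon X_0\to X_1$ and $\beta\colon X_1\to X_3$. Let $\iota\colon Y\to X_1$ be such that $(\alpha,\iota)$ and $\beta\iota$ are equivalences. Then both maps
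\[X_2\longleftarrow Y\times_{X_3}X_2\longrightarrow\cofib\big(X_0\to X_1\times_{X_3}X_2\big)\]
are equivalences. The last term is the suspension of the total fibre.
\end{lemma}

\begin{proof}
The first map is a pullback of $\beta\iota$. The cofibre of $Y\times_{X_3}X_2\to X_1\times_{X_3}X_2$ is $\cofib(\iota)$, and $X_0\to\cofib(\iota)$ is an equivalence. This gives the second.
\end{proof}

\subsection{Reidemeister moves}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Two connected diagrams of a link are related by Reidemeister moves through connected diagrams. It suffices to show that $G\approx G'$ for each of the corresponding moves on Tait graphs. Indeed, by Theorem~\ref{thm:comparison} and \cite{ORS}, the graded module $H(\cX(D))$ is a link invariant. It is non-zero and bounded, which forces the suspension to be zero. Below, we work in the category of cubes indexed by the edges not mentioned.

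\medbreak\noindent\emph{Reidemeister I.}
This move deletes a pendant edge or a loop $e$. The cube is a map between two faces. One of them has a black or a white circle, to which $e$ is adjacent. By Lemma~\ref{lem:deloop}, the fibre of the map is $\Sigma^{-1}Y$ or $\cofib(\iota)$. By Lemma~\ref{lem:faces}, both are suspensions of $C_{G'}$.

\medbreak\noindent\emph{Reidemeister II.}
This move involves two edges $e$ and $e'$ of opposite signs. They span a square whose middle vertices are $\emptyset$ and $\{e,e'\}$. If the edges are in series, the face $\emptyset$ has a black circle. Lemmas~\ref{lem:deloop} and~\ref{lem:square} reduce the square to the face $\{e,e'\}$, which by Lemma~\ref{lem:faces}(i) is a suspension of the cube of the contracted graph. If the edges are parallel, the face $\{e,e'\}$ has a white circle, and the square reduces to the cube of the graph with both edges deleted.

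\medbreak\noindent\emph{Reidemeister III.}
This move starts from a trivalent vertex $w$, with edges $e_i$ to vertices $x_i$ for $i=1,2,3$, not all of the same sign. We may assume that $e_2\in E_+$ and $e_3\in E_-$. The graph $G'$ replaces this star by a triangle on the $x_i$, in which the edge opposite to $x_i$ has sign $-\varepsilon_{e_i}$.

Let $G''$ be obtained from $G$ by adding both this triangle and a parallel triangle $e_1',e_2',e_3'$, where $e_i'$ is opposite to $x_i$ and has sign $\varepsilon_{e_i}$. By Reidemeister II, $G\approx G''$. If we contract $e_1$ and delete $e_1'$ in $G''$, then $(e_2,e_3')$ and $(e_3,e_2')$ become parallel pairs of opposite signs, and deleting them leaves $G'$. It therefore suffices to reduce the cube of $G''$ to the face where $e_1$ is present and $e_1'$ is absent.

For $I\subset\{e_1,e_1'\}$ and $J\subset\{2,3\}$, let $X_{I,J}$ be the face where, among $e_1,e_1',e_2,e_3$, the edges present are those in $I$ and the $e_i$ with $i\in J$. Set
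\[N_I=\cofib\big(X_{I,2}\to X_{I,\emptyset}\times_{X_{I,3}}X_{I,23}\big).\]
As $e_1$ and $e_1'$ have the same sign, the $N_I$ form a square with middle vertices $I_0=\{e_1'\}$ and $\{e_1\}$. We shall apply Lemma~\ref{lem:square} to this square, with $X_1=N_{I_0}$.

If $e_1\notin I$, then $X_{I,\emptyset}$ has the black circle $w$, giving $\iota^b\colon Y^b_I\to X_{I,\emptyset}$. If $e_1'\in I$, then $X_{I,23}$ has the white circle $e_2e_1'e_3$, giving $\iota^w\colon Y^w_I\to X_{I,23}$. Both are natural in $I$, and both are defined for $I=I_0$. Together they give a map
\[\iota\colon Y=Y^b_{I_0}\times_{X_{I_0,3}}Y^w_{I_0}\longrightarrow N_{I_0}.\]
The two projections of $Y$ are equivalences by Lemma~\ref{lem:deloop}.

Lemma~\ref{lem:square}, applied to $\iota^b$, gives equivalences $N_I\simeq X_{I,23}$, natural for $I\in\{\emptyset,I_0\}$. As $\iota$ factors through $Y^b_{I_0}\times_{X_{I_0,3}}X_{I_0,23}$, they identify $\iota$ with $\iota^w$. They also identify the map between $N_\emptyset$ and $N_{I_0}$ with a cube map in the direction $e_1'$, which is adjacent to the white circle. Hence the conclusion of Lemma~\ref{lem:deloop} holds for this map and $\iota$.

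Symmetrically, Lemma~\ref{lem:square} applied to $\iota^w$ gives $N_I\simeq X_{I,\emptyset}$, naturally for $I\in\{I_0,\{e_1,e_1'\}\}$. This identifies $\iota$ with $\iota^b$, and the other map at $N_{I_0}$ with a cube map in the direction $e_1$, which is adjacent to the black circle. The conclusion of Lemma~\ref{lem:deloop} holds for this map too.

Thus Lemma~\ref{lem:square} reduces the square to $N_{\{e_1\}}$, as required.
\end{proof}

\begin{remark}
If both resolutions $D_0$ and $D_1$ of a crossing are connected, Lemma~\ref{lem:faces}(i) gives a fibre sequence relating suspensions of $\cX(D)$, $\cX(D_0)$ and $\cX(D_1)$. It lifts the skein exact sequence.
\end{remark}

\section{Jacobi forms and torus links}\label{sec:jacobi}

\begin{proof}[Proof of Main Theorem \ref{main:B}]
By Theorem~\ref{thm:lift}, $\TMF\otimes_RC_G$ is the value of the periodic local cube on the largest face. It is obtained by taking sections over $Z(\emptyset,E)=\cE^V/\cE$ of a tensor product of arrows, one for each edge. The arrow is $\delta_e^*(\cO\to o_*\cO)$ for $e\in E_-$, and $\delta_e^*t$ for $e\in E_+$. By \eqref{eq:transfer}, their fibres are $\delta_e^*\cO(-o)$ and $\Sigma^{-1}\delta_e^*\cO(o)$. The total fibre of a tensor product of arrows is the tensor product of their fibres, and the theorem follows.
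\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cells}]
The group $\OKh(L;\Z)$ is free and supported on a single diagonal where $q-2h$ is constant \cite[Section 5]{ORS}. Its rank in quantum degree $q=2m$ is therefore $|a_m|$. By Theorem~\ref{thm:comparison}, $H(\cX(L))$ is free over $k$, of rank $|a_m|$ in degree $-2m$ up to an overall shift.

For a bounded below $R$-module, the lowest homotopy group agrees with the lowest homology group. We can thus represent a basis of the latter by cells, pass to the cofibre, and conclude by induction. Extending scalars gives the statement for $L^b$.
\end{proof}

For the last proof, we recall \cite[Theorem 1.7]{BM}: there are equivalences $\Gamma(\cE,\cO(mo))\simeq\TMF\otimes P^m$, under which the maps $\cO((m-1)o)\to\cO(mo)$ correspond to the inclusions $P^{m-1}\to P^m$.

\begin{proof}[Proof of Main Theorem \ref{main:C}]
The link $T(2,-m)$ has a diagram whose Tait graph $G_m$ consists of two vertices joined by $m$ edges in $E_+$. Let $X_m=\Sigma^m\tfib(C_{G_m})$ be the total cofibre. Definition~\ref{defn:X} gives $\cX(T(2,-m))=\Sigma^{\lfloor m/2\rfloor}X_m$, and \eqref{eq:transfer} gives $\TMF\otimes_RX_m\simeq\Gamma(\cE,\cO(mo))$. We show by induction that the equivalence of Bauer and Meier lifts to an equivalence $X_m\simeq R\otimes P^m$.

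For $m=1$, both sides are $R$, and $\pi_0R=\pi_0\TMF$. Let $m\geq2$. The face where the last edge is absent gives a map $X_{m-1}\to X_m$, which lifts the map induced by $\cO((m-1)o)\to\cO(mo)$. Its cofibre is the double suspension of the total cofibre for the graph with $m-1$ loops in $E_+$. Each such loop contributes $\cofib(\Sigma R^T\to R)\simeq\Sigma^2R$, so the cofibre is $\Sigma^{2m}R$.

Hence $X_m$ and $R\otimes P^m$ are both obtained from $X_{m-1}\simeq R\otimes P^{m-1}$ by attaching one cell of dimension $2m$. Over $\TMF$, the equivalence of Bauer and Meier amounts to a homotopy between the two attaching maps, up to a unit of $\pi_0\TMF=\pi_0R$. As $X_{m-1}$ has cells in dimensions at most $2m-2$, the map
\[\Map_R(\Sigma^{2m-1}R,X_{m-1})\to\Map_R(\Sigma^{2m-1}R,\TMF\otimes_RX_{m-1})\]
is an equivalence. The homotopy therefore lifts to $R$, which completes the induction.

Finally, the reduced transfer $\Sigma\mathbb{CP}^1\to S^0$ is the Hopf map $\nu$, whose image in $\pi_3\TMF=\pi_3R$ is non-zero \cite{DFHH}.
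\end{proof}

\end{document}
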